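\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reldist}{\mathsf{rel}\text{-}\mathsf{dist}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\MQ}{\mathrm{MQ}}
\newcommand{\SAMP}{\mathrm{SAMP}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}

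\title{A short proof that halfspaces are hard to test with relative error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, De, Huang, Nadimpalli, Servedio and Yang \cite{CDHNSY26a} proved that
testing halfspaces over $\zo^n$ with constant relative error requires either
$\frac{0.05\log n}{\log\log n}$ random satisfying assignments or $n^{0.01}$
non-adaptive queries. We give a short, self-contained proof of this theorem
from a different pair of hard distributions. A yes-function compares the sum of
a hidden set of variables with a threshold, and a no-function adds to that sum
the XOR of two other hidden variables. The analysis uses two variance
computations and the bound on the central binomial coefficient. It also yields
better parameters: $n^{0.01}$ can be replaced by $n^{0.47}$, and the relative
error can be any constant below $1/2$.
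\end{abstract}

\section{Introduction}\label{sec:intro}

Property testing \cite{BLR93,GGR98} asks how many oracle calls it takes to tell
whether a Boolean function belongs to a given class or is far from all of its
members. In the standard model, distance is the fraction of all $2^n$ inputs on
which two functions disagree. This says little about sparse functions, all of
which are close to the constant $0$. The \emph{relative-error} model of
\cite{CDHLNSY25} instead measures disagreements against the number of
satisfying assignments of the function $f$ being tested. The tester may draw
uniform satisfying assignments from an oracle $\SAMP(f)$, in addition to
querying a black-box oracle $\MQ(f)$.

Conjunctions, decision lists, juntas and DNF formulas can all be tested in this
model with a number of oracle calls that does not depend on $n$
\cite{CPPS25a,CPPS25b,CPPS26}. This paper concerns halfspaces, which cannot.

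\subsection{Our contribution: A short proof of the halfspace lower bound}

\noindent{\bf Background.}
In the standard model, $\mathrm{poly}(1/\eps)$ queries suffice to test
halfspaces \cite{MORS10}. Chen, De, Huang, Nadimpalli, Servedio and Yang
\cite[Theorem~1]{CDHNSY26a} showed that the relative-error problem is harder:
for some constant $\eps_0>0$, every relative-error $\eps_0$-tester uses at
least $\frac{0.05\log n}{\log\log n}$ samples or at least $n^{0.01}$
non-adaptive queries. To our knowledge theirs is the only previous proof. The
same authors later gave sublinear relative-error testers over Gaussian space
\cite{CDHNSY26b}.

\medskip
\noindent{\bf Our main result.}
We prove the following form of the lower bound.

\begin{theorem}\label{thm:main}
Fix constants $0<\eps<1/2$ and $0<\gamma<1$, and let
$q=q(n)=o(n^{(1-\gamma)/2})$. For all sufficiently large $n$, there is no
relative-error $\eps$-testing algorithm for halfspaces over $\zo^n$ that draws
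at most $\frac{\gamma\log n}{\log\log n}$ samples from $\SAMP(f)$ and makes at
most $q$ non-adaptive queries to $\MQ(f)$.
\end{theorem}

The theorem of \cite{CDHNSY26a} is the case $\gamma=0.05$, $q=n^{0.01}$ with,
say, $\eps=1/4$. For this $\gamma$ one may also take $q=n^{0.47}$. As in
\cite{CDHNSY26a}, the tester may have two-sided error and its queries may depend
on the samples. Testers that make $\log q$ adaptive queries are ruled out as
well, since one can query every node of their decision tree at once.

\medskip
\noindent{\bf Relation to earlier work.}
The outline of the proof comes from \cite{CDHNSY26a}: choose a halfspace whose
satisfying assignments lie almost entirely on one boundary layer, alter it only
on that layer, and analyze the samples before the queries. We also borrow from
that paper the four-point obstruction to being a halfspace, and the idea of
grouping coordinates by their values in the samples and using
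anticoncentration within a group. What is new is the construction, together
with the resulting trade-off in Claim~\ref{claim:pairs}. These replace the
random hyperplane partition, the packing of violating $4$-tuples, the typical
sample tuples, and the case analysis with products of binomial coefficients in
\cite[Section~4]{CDHNSY26a}.

Other ingredients have precedents too. Functions that are nontrivial on only
two layers were used for relative-error lower bounds in \cite{CDHLNSY25}.
Hiding a violation in a random coordinate within a band of layers goes back to
\cite{FLNRRS02}, and thresholds of a hidden set of variables appear in
\cite{BO10}. Lemma~\ref{lem:samples} uses the standard second-moment bound for
a planted structure. The last step of Claim~\ref{claim:pairs} is the
equal-weights case of the Littlewood--Offord bound \cite{Erd45}, used much as
in computing the average sensitivity of majority \cite{OD14}. The proof does
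not rely on any result from these works.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:overview} explains the idea and Section~\ref{sec:prelim} fixes
notation. The whole proof is in Section~\ref{sec:proof}.
Section~\ref{sec:discussion} discusses the limits of the construction.

\section{Technical overview of Theorem~\ref{thm:main}}\label{sec:overview}

\subsection{Overview of the construction}

Hide a set $L$ consisting of a third of the coordinates, and two further
coordinates $a,b$. For $r\approx|L|/\log n$, the tester must tell apart
\[
\sum_{i\in L}x_i\le r
\qquad\text{and}\qquad
\sum_{i\in L}x_i+(x_a\oplus x_b)\le r .
\]
Nearly all satisfying assignments of either function lie on the layer
$\sum_{i\in L}x_i=r$. On that layer the first function is $1$ and the second is
the test ``$x_a=x_b$'', which makes the second far from every halfspace.

\subsection{Sketch of the lower bound argument}

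Write the samples as the rows of a matrix. With high probability, the only
trace that the no-function leaves in this matrix is that columns $a$ and $b$
are equal. The columns are so short that each is repeated many times by chance,
so one extra repetition goes unnoticed.

A query $y$ separates the two functions only if $y_a\ne y_b$ \emph{and} $y$
lies on the boundary layer. Let $C$ be the set of coordinates whose column
equals column $a$. It contains many coordinates inside $L$ and many outside,
and the samples do not reveal which are which. If $y$ is nearly constant on
$C$, then $y_a\ne y_b$ is unlikely. If it is not, then $\sum_{i\in L}y_i$ is
spread over many values and is unlikely to equal $r$. A single calculation
covers both situations.

This is the main saving. The hardest step in \cite{CDHNSY26a} shows that no
query far from the samples is likely to land on the boundary layer. We do not
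need such a statement, and we look at only one class of equal columns.

\section{Preliminaries}\label{sec:prelim}

Random objects are written in boldface, logarithms are base $2$, and $\dtv$ is
total variation distance. For $x\in\zo^n$ and $A\subseteq[n]$ we write
$x(A)=\sum_{i\in A}x_i$. The $i$-th \emph{column} of a matrix $M$ is $M_i$.

\medskip
\noindent{\bf Relative-error testing.}
A \emph{halfspace} is a function $h(x)=\mathbf{1}[w\cdot x\ge\theta]$ with
$w\in\mathbb{R}^n$ and $\theta\in\mathbb{R}$. Let
\[
\reldist(f,h)=\frac{|\{x:f(x)\neq h(x)\}|}{|f^{-1}(1)|}.
\]
A \emph{relative-error $\eps$-testing algorithm} for halfspaces has access to
$\SAMP(f)$ and $\MQ(f)$. It accepts with probability at least $9/10$ if $f$ is
a halfspace, and rejects with probability at least $9/10$ if
$\reldist(f,h)\ge\eps$ for every halfspace $h$. It is \emph{non-adaptive} if its
queries are determined by its samples and its coins.

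\begin{fact}\label{fact:binomial}
For $d\ge1$, the distribution $\Bin(d-1,1/2)$ gives every value probability at
most $1/\sqrt d$.
\end{fact}

\begin{proof}
With $j=\lfloor d/2\rfloor$, the largest probability is
$\binom{2j}{j}4^{-j}=\prod_{i=1}^{j}\frac{2i-1}{2i}$. Its square is at most
$\prod_{i=1}^{j}\frac{2i-1}{2i+1}=\frac1{2j+1}\le\frac1d$.
\end{proof}

\section{The lower bound: Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout, $n$ is sufficiently large. Set
\[
m=\Big\lfloor\frac n3\Big\rfloor,\qquad
r=\Big\lceil\frac{m}{\log n}\Big\rceil,\qquad
\delta=\frac rm,\qquad
s=\Big\lfloor\frac{\gamma\log n}{\log\log n}\Big\rfloor,\qquad
k=\Big\lfloor\frac{m\delta^s}{2}\Big\rfloor .
\]
Since $1/\log n\le\delta\le2/\log n\le1/4$, we have
\begin{equation}\label{eq:params}
s\delta=o(1),\qquad
2^{-s}\ge\delta^s\ge n^{-\gamma},\qquad
k=\Omega(n^{1-\gamma}),\qquad
q=o(\sqrt k).
\end{equation}

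\subsection{The yes- and no- distributions}\label{sec:distributions}

Draw a uniform $m$-element set $\bL\subset[n]$, and then a uniform pair of
distinct coordinates $\ba,\bb\in[n]\setminus\bL$. The yes-function $\bff$ and
the no-function $\bg$ are
\[
\bff(x)=\mathbf{1}\big[x(\bL)\le r\big],
\qquad
\bg(x)=\mathbf{1}\big[x(\bL)+(x_{\ba}\oplus x_{\bb})\le r\big].
\]
The function $\bff$ is a halfspace and depends only on $\bL$. Moreover,
\begin{equation}\label{eq:differ}
\bff(x)\ne\bg(x)\quad\Longleftrightarrow\quad
x(\bL)=r\ \text{ and }\ x_{\ba}\ne x_{\bb}.
\end{equation}

For an outcome $(L,a,b)$, with corresponding functions $f$ and $g$, let
\[
I=\{x:x(L)<r\},\qquad S=\{x:x(L)=r\},\qquad S'=\{x\in S:x_a=x_b\}.
\]
Then $f^{-1}(1)=I\cup S$, $\ g^{-1}(1)=I\cup S'$ and $|S'|=|S|/2$. For
$1\le j\le r$ we have
$\binom m{j-1}\big/\binom mj=\frac{j}{m-j+1}\le2\delta$, so summing a geometric
series gives
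\begin{equation}\label{eq:layer}
|I|=O(\delta)\cdot|S|.
\end{equation}

\begin{lemma}\label{lem:far}
Every no-function $g$ has $\reldist(g,h)\ge1/2-o(1)$ for every halfspace $h$.
\end{lemma}

\begin{proof}
Since $a,b\notin L$, the set $S$ splits into $|S|/4$ squares
$\{x^{00},x^{01},x^{10},x^{11}\}$, obtained by fixing all coordinates except
$a$ and $b$. On each square $g$ is $1$ at $x^{00},x^{11}$ and $0$ at
$x^{01},x^{10}$. A halfspace $h(x)=\mathbf{1}[w\cdot x\ge\theta]$ that agreed
with $g$ on a square would satisfy
\[
2\theta\le w\cdot(x^{00}+x^{11})=w\cdot(x^{01}+x^{10})<2\theta .
\]
So $h$ differs from $g$ in every square, and \eqref{eq:layer} gives
$\reldist(g,h)\ge\frac{|S|/4}{|S|/2+|I|}=\frac12-O(\delta)$.
\end{proof}

\subsection{Samples alone do not suffice}\label{sec:samples}

Given $(\bL,\ba,\bb)$, let $\bU$ be an $s\times n$ matrix whose rows are
independent and uniform in $S$, and let $\bV$ be one whose rows are independent
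and uniform in $S'$.

\begin{lemma}\label{lem:samples}
\begin{enumerate}
\item[(i)] For every fixed $(L,a,b)$, a matrix of $s$ samples from $\SAMP(f)$
is within total variation distance $o(1)$ of $\bU$, and a matrix of $s$ samples
from $\SAMP(g)$ is within distance $o(1)$ of $\bV$.
\item[(ii)] $\dtv\big((\bL,\bU),(\bL,\bV)\big)=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:layer}, in either case some sample falls in $I$ with
probability $O(s\delta)=o(1)$. Conditioned on this not happening, the samples
are distributed as $\bU$ or $\bV$ respectively.

(ii) Fix $\bL=L$ and $\ba=a$, so that $\bb$ is uniform over the $N=n-m-1$
coordinates outside $L\cup\{a\}$. For a matrix $M$ with rows in $S$, let $K(M)$
be the number of these coordinates $i$ with $M_i=M_a$. Given $\bb=b$, the matrix
$\bV$ is uniform over the $2^{-s}|S|^s$ such matrices with $M_b=M_a$. Averaging
over $b$,
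\[
\Pr[\bV=M]=\frac{K(M)}{N}\cdot\frac{2^s}{|S|^s}
=\frac{K(M)}{\mu}\cdot\Pr[\bU=M],\qquad\text{where }\mu=N2^{-s}.
\]
The columns of $\bU$ outside $L$ are independent and uniform, so
$K(\bU)\sim\Bin(N,2^{-s})$ has mean $\mu$ and variance at most $\mu$. By
Cauchy--Schwarz and \eqref{eq:params},
\[
\dtv(\bU,\bV)=\frac12\,\E\left|\frac{K(\bU)}{\mu}-1\right|
\le\frac1{2\sqrt\mu}=o(1).
\]
Averaging over $L$ and $a$ proves (ii).
\end{proof}

\subsection{Non-adaptive queries do not help}\label{sec:queries}

We state the main lemma and deduce the theorem from it. The lemma is proved in
Section~\ref{sec:mainlemma}.

\begin{lemma}\label{lem:queries}
Let $\Phi$ map each $s\times n$ Boolean matrix to a set of at most $q$ points
of $\zo^n$. Then
\[
\Pr\big[\bff(y)\ne\bg(y)\text{ for some }y\in\Phi(\bV)\big]
\le\frac4k+\frac{q}{\sqrt{k+1}}=o(1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
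Consider a non-adaptive algorithm with $s$ samples and at most $q$ queries, and
fix its coins. Let $\acc(F,M)$ be the probability that it accepts when its
queries are answered by $F$ and its samples are the rows of $M$. Writing
$\approx$ for equality up to an additive $o(1)$ that does not depend on the
algorithm or the coins, we have
\[
\acc(\bff,\SAMP(\bff)^s)\approx\acc(\bff,\bU)\approx\acc(\bff,\bV)
\approx\acc(\bg,\bV)\approx\acc(\bg,\SAMP(\bg)^s).
\]
The first and last steps are Lemma~\ref{lem:samples}(i). The second is
Lemma~\ref{lem:samples}(ii), because $\bff$ depends only on $\bL$. The third is
Lemma~\ref{lem:queries}. The two ends remain within $o(1)$ after averaging over
the coins. But for an $\eps$-tester the left end would be at least $9/10$,
and by Lemma~\ref{lem:far} the right end would be at most $1/10$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:queries}}\label{sec:mainlemma}

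Let $\bC=\{i\in[n]:\bV_i=\bV_{\ba}\}$, and note that $\ba,\bb\in\bC$. We use two
claims.

\begin{claim}\label{claim:class}
With probability at least $1-4/k$, the set $\bC$ contains at least $k$
coordinates in $\bL$ and at least $k$ coordinates outside
$\bL\cup\{\ba,\bb\}$.
\end{claim}

\begin{proof}
Fix $(L,a,b)$ and the column $\bV_a=c$. The entries of $\bV$ outside columns
$a,b$ are independent of $\bV_a$. We show that each of the two counts has mean
at least $m\delta^s\ge2k$ and variance at most its mean. Chebyshev's inequality
then shows that each is below $k$ with probability at most $2/k$.

The second count is $\Bin(n-m-2,2^{-s})$, which has both properties. For the
first, the coordinates of $L$ at which row $j$ equals $c_j$ form a uniform
subset of $L$ of size $t_j\in\{r,m-r\}$. This subset contains a given
coordinate with probability $t_j/m\ge\delta$, and two given coordinates with
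probability $\frac{t_j(t_j-1)}{m(m-1)}\le(t_j/m)^2$. As the rows are
independent, the indicators of the events $\bV_i=c$ for $i\in L$ have means at
least $\delta^s$ and nonpositive covariances. Their sum therefore has both
properties.
\end{proof}

\begin{claim}\label{claim:pairs}
Let $C\subseteq[n]$ and $k\le\ell\le|C|-k-2$. Let $\bT$ be a uniform
$\ell$-element subset of $C$, and let $\{\ba,\bb\}$ be a uniform pair in
$C\setminus\bT$. Then for every $y\in\zo^n$ and every integer $t$,
\[
\Pr\big[y(\bT)=t\ \text{ and }\ y_{\ba}\ne y_{\bb}\big]\le\frac1{\sqrt{k+1}}.
\]
\end{claim}

\begin{proof}
Generate $\bT$ and $\{\ba,\bb\}$ as follows, making every choice uniformly.
\begin{enumerate}
\item Choose $k+1$ disjoint pairs in $C$, and put $\ell-k$ of the remaining
elements of $C$ into $\bT$. There is room for this because
$\ell+k+2\le|C|$.
\item Choose one of the pairs to be $\{\ba,\bb\}$.
\item From each of the other $k$ pairs, independently, put one element into
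$\bT$.
\end{enumerate}
This procedure is invariant under permutations of $C$, so it produces the
required distribution.

Fix the outcome of Step~1, and let $d$ be the number of pairs on which $y$ takes
two different values. If $d=0$ the event is impossible. Otherwise Step~2 selects
one of these $d$ pairs with probability $d/(k+1)$. After any such selection,
Step~3 makes $y(\bT)$ a constant plus a $\Bin(d-1,1/2)$ random variable. By
Fact~\ref{fact:binomial}, the event has probability at most
\[
\frac{d}{k+1}\cdot\frac1{\sqrt d}=\frac{\sqrt d}{k+1}\le\frac1{\sqrt{k+1}}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:queries}]
Condition on $\bV=V$, $\bC=C$ and $\bL\setminus\bC=L_0$. This fixes the queries
$\Phi(V)$ and the size $\ell=m-|L_0|$ of $\bT:=\bL\cap C$. By
Claim~\ref{claim:class}, the values conditioned on satisfy
$k\le\ell\le|C|-k-2$ except with probability $4/k$. Assume that they do.

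Before conditioning, $(\bL,\ba,\bb,\bV)$ is uniform over all quadruples in which
columns $a$ and $b$ are equal and every row has exactly $r$ ones in $L$; this is
because $|S'|$ is the same for all $(L,a,b)$. The columns of $V$ indexed by $C$
are identical. Hence permuting $C$, with $V$ held fixed, carries any such
quadruple consistent with the conditioning to another one. After conditioning,
$\bT$ and $\{\ba,\bb\}$ are therefore distributed as in
Claim~\ref{claim:pairs}.

By \eqref{eq:differ}, a point $y\in\Phi(V)$ has $\bff(y)\ne\bg(y)$ exactly when
$y(\bT)=r-y(L_0)$ and $y_{\ba}\ne y_{\bb}$. By Claim~\ref{claim:pairs} this has
probability at most $1/\sqrt{k+1}$. A union bound over the at most $q$ points of
$\Phi(V)$ gives the stated bound, which is $o(1)$ by \eqref{eq:params}.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

\noindent{\bf Limits of the construction.}
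The sample bound comes from two competing requirements. All samples should lie
on the boundary layer, which needs $s\delta=o(1)$. The columns $a$ and $b$
should also be repeated many times inside $L$, which we ensure by keeping
$n\delta^s$ large. Together these give $s$ of order $\log n/\log\log n$.
Informally, the same functions cannot give a bound beyond $O(\log n)$: with a
large constant times $\log n$ samples, $a$ and $b$ stand out as the only two
roughly balanced columns that almost coincide.

\medskip
\noindent{\bf Directions for future work.}
Theorem~\ref{thm:main} leaves the order of growth of the total number of oracle
calls at $\Omega(\log n/\log\log n)$. The upper bound noted in
\cite{CDHNSY26a}, which comes from the learning algorithm of \cite{DDS15}, is
$\mathrm{poly}(n/\eps)$. The questions raised in \cite{CDHNSY26a}, whether
other hard instances force more oracle calls and whether a sublinear tester
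exists over $\zo^n$, are not addressed here.

\begin{thebibliography}{CDHNSY26b}

\bibitem[BLR93]{BLR93}
M.~Blum, M.~Luby, and R.~Rubinfeld.
Self-testing/correcting with applications to numerical problems.
\emph{J. Comput. Syst. Sci.}, 47(3):549--595, 1993.

\bibitem[BO10]{BO10}
E.~Blais and R.~O'Donnell.
Lower bounds for testing function isomorphism.
In \emph{CCC}, 2010.

\bibitem[CDHLNSY25]{CDHLNSY25}
X.~Chen, A.~De, Y.~Huang, Y.~Li, S.~Nadimpalli, R.~A. Servedio, and T.~Yang.
Relative-error monotonicity testing.
In \emph{SODA}, 2025. arXiv:2410.09235.

\bibitem[CDHNSY26a]{CDHNSY26a}
X.~Chen, A.~De, Y.~Huang, S.~Nadimpalli, R.~A. Servedio, and T.~Yang.
Halfspaces are hard to test with relative error.
In \emph{SODA}, pages 470--492, 2026. arXiv:2511.06171.

\bibitem[CDHNSY26b]{CDHNSY26b}
X.~Chen, A.~De, Y.~Huang, S.~Nadimpalli, R.~A. Servedio, and T.~Yang.
Sublinear-query relative-error testing of halfspaces.
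In \emph{ICALP}, pages 61:1--61:19, 2026. arXiv:2604.01557.

\bibitem[CPPS25a]{CPPS25a}
X.~Chen, W.~Pires, T.~Pitassi, and R.~A. Servedio.
Relative-error testing of conjunctions and decision lists.
In \emph{ICALP}, 2025.

\bibitem[CPPS25b]{CPPS25b}
X.~Chen, W.~Pires, T.~Pitassi, and R.~A. Servedio.
Testing juntas and junta subclasses with relative error.
In \emph{COLT}, 2025.

\bibitem[CPPS26]{CPPS26}
X.~Chen, W.~Pires, T.~Pitassi, and R.~A. Servedio.
DNF formulas are efficiently testable with relative error.
arXiv:2601.16076, 2026.

\bibitem[DDS15]{DDS15}
A.~De, I.~Diakonikolas, and R.~A. Servedio.
Learning from satisfying assignments.
In \emph{SODA}, 2015.

\bibitem[Erd45]{Erd45}
P.~Erd\H{o}s.
On a lemma of Littlewood and Offord.
\emph{Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem[FLNRRS02]{FLNRRS02}
E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld, and
A.~Samorodnitsky.
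Monotonicity testing over general poset domains.
In \emph{STOC}, 2002.

\bibitem[GGR98]{GGR98}
O.~Goldreich, S.~Goldwasser, and D.~Ron.
Property testing and its connection to learning and approximation.
\emph{J. ACM}, 45(4):653--750, 1998.

\bibitem[MORS10]{MORS10}
K.~Matulef, R.~O'Donnell, R.~Rubinfeld, and R.~A. Servedio.
Testing halfspaces.
\emph{SIAM J. Comput.}, 39(5):2004--2047, 2010.

\bibitem[O'D14]{OD14}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
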